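\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,tikz,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\La}{\Lambda}
\newcommand{\SA}{\mathcal A}
\newcommand{\SC}{\mathcal C}
\newcommand{\SR}{\mathcal R}
\newcommand{\FX}{\mathfrak X}
\newcommand{\FY}{\mathfrak Y}
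\newcommand{\FE}{\mathfrak E}
\newcommand{\bk}{\mathbf k}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\LCH}{LCH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

\title{The abelianized characteristic algebra\\ is not a topological invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove L.~Ng's conjecture that the ungraded abelianized characteristic algebra of a Legendrian knot with maximal Thurston--Bennequin number depends only on its smooth knot type. In fact, one knot type can have arbitrarily many max-tb Legendrian representatives whose linearized contact homologies have maximal total ranks arbitrarily far apart. The conjecture also fails for the underlying reduced augmentation varieties.
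\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

This article disproves a conjecture of L.~Ng from 2003, according to which the Legendrian contact dg algebra of a max-tb knot yields an invariant of the smooth knot type once its grading is forgotten and its generators are made to commute. We show that even the total rank of linearized contact homology fails to be such an invariant, and by an arbitrarily large amount. A counterexample must overcome two obstacles. First, the point counts of the commutative algebras in question are known to be topological. Second, the simplest way to change a Legendrian type within a smooth type, reordering parallel components, only exists for links and only relabels the generators. We deal with the first by studying singularities instead of point counts. We deal with the second by passing to representations of unequal ranks, and then using a band sum which turns links into knots without changing these singularities. The article ends with two small examples.

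\subsection{Scientific context}

Let $\La\subseteq(\RR^3,\xi_{\mathrm{st}})$ be a Legendrian knot and $(\SA(\La),\dd)$ its Legendrian contact dg algebra over $\FF_2$, freely generated by the Reeb chords $q_1,\ldots,q_g$, see \cite{Che,EN}. The \emph{ungraded abelianized characteristic algebra} of $\La$, introduced in \cite{Ng}, is the commutative ring
\[
\SC(\La):=\FF_2[q_1,\ldots,q_g]/(\dd q_1,\ldots,\dd q_g).
\]
It is a Legendrian invariant up to \emph{stable isomorphism}, i.e.~isomorphism after adjoining finitely many polynomial variables. Chekanov's two $m(5_2)$ knots are distinguished by the grading of $\SA(\La)$, and Legendrian mirrors by its non-commutativity \cite{Che,Ng}. The following conjecture predicts that only topology is left when both features are discarded.

\begin{conjecture}[{Ng, \cite[Conjecture 3.14]{Ng}}]
If $\La$ has maximal Thurston--Bennequin number, then its ungraded abelianized characteristic algebra depends, up to stable isomorphism, only on the smooth knot type of $\La$.
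\end{conjecture}

The conjecture can be stated over $\ZZ[t^{\pm1}]$, over $\ZZ$ or over $\FF_2$, and one can require the isomorphism to be tame. Each of these versions implies the one for $\SC(\La)$, by reducing modulo $2$ and setting $t=1$.

There has been substantial evidence in its favor. An \emph{augmentation}, i.e.~a ring map $\SC(\La)\to\FF_2$, exists if and only if $\La$ has a normal ruling \cite{Fu,FI,Sa}. D.~Rutherford \cite{Ru} proved that the count of normal rulings is a coefficient of the Kauffman polynomial. It follows that the normalized number of augmentations is determined by the smooth type and $tb$. This is due to Ng--Sabloff \cite{NS} over $\FF_2$, and to Henry--Rutherford \cite{HR} over every finite field. The closest result in the opposite direction is due to S.~Sivek \cite{Si2}, who found two max-tb representatives of $m(10_{132})$ exactly one of which has vanishing contact homology. That difference is purely non-commutative, as both abelianized algebras are zero. To our knowledge, the conjecture has remained open.

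Our starting point is the recent work of R.~Casals and A.~Simons \cite{CS}. They view a rainbow closure as the $(-1)$-closure of a positive braid containing a full twist, and prove that its dg algebra is quasi-isomorphic to the localization of a free algebra which imposes an $LU$-decomposition. Its representation spaces are thus open subsets of affine spaces. We consider instead $(-1)$-closures in which the twisting only occurs within four separate blocks of strands. The same kind of condition then cuts out an open subset of a singular cone, and we show that the singularities remember the order of the blocks.

\subsection{Main result}

Each augmentation $\eps$ of $\La$ defines a finite-dimensional $\FF_2$-vector space $\LCH^\eps(\La)$, its linearized contact homology \cite{Che}. Set
\[
\mu(\La):=\max_\eps\ \dim\LCH^\eps(\La),
\]
where no grading condition is imposed on $\eps$, and let $\mu_2(\La)$ be the same maximum taken over the $\ZZ/2$-graded augmentations. Our main result is the following:

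\begin{mdframed}
\begin{mainthm}
For every $M\in\mathbb N$ there exist oriented Legendrian knots $K_0,\ldots,K_M$ in $(\RR^3,\xi_{\mathrm{st}})$, all smoothly isotopic, with maximal Thurston--Bennequin number and rotation number zero, such that
\[
\mu(K_j)\geq\mu(K_{j-1})+M,\qquad \mu_2(K_j)\geq\mu_2(K_{j-1})+M,\qquad j=1,\ldots,M.
\]
\end{mainthm}
\end{mdframed}

The proof has three steps. In Section \ref{ssec:join} we reduce the problem from knots to links. In Section \ref{ssec:model} we identify the augmentations of certain cables of four parallel unknots with $4$-periodic chain complexes endowed with a chain map of degree two. In Section \ref{ssec:jacobian} we estimate the tangent spaces of the resulting schemes. The Main Theorem then yields:

\begin{corollary}\label{cor:ng}
The algebras $\SC(K_0),\ldots,\SC(K_M)$ are pairwise not stably isomorphic. In particular, Ng's conjecture is false over $\FF_2$, over $\ZZ$ and over $\ZZ[t^{\pm1}]$.
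\end{corollary}

Section \ref{sec:samples} contains two smaller counterexamples. In the first, both knots have $\mu=105$, but only one has a linearized homology of rank $93$. In the second, the reduced augmentation varieties already differ, so the conjecture cannot be repaired by discarding nilpotents.

\medskip
\noindent{\bf Convention}. We work in characteristic two, which suffices for Corollary \ref{cor:ng}, and make no claim about fields of other characteristics. Schemes are defined over $\FF_2$, and identities between matrices are understood over an arbitrary commutative $\FF_2$-algebra. Matrices act on row vectors, so $ab$ means first $a$ and then $b$. We write $B$ for the group of invertible upper triangular matrices and $w_0$ for the antidiagonal permutation matrix. Strands of a front are numbered from the top.\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary lemmas}\label{sec:prelim}

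We first express the rank of linearized homology in a form that makes sense for links. We then show that any link can be turned into a knot while only shifting these ranks by a constant.

\subsection{Augmentation schemes of simple fronts}\label{ssec:schemes}

A front is \emph{simple} if all its right cusps lie on one vertical line, to the right of everything else. Any front can be made simple by pulling its right cusps to the right. We assume that the crossings and left cusps have distinct $x$-coordinates.

Let $F$ be an oriented simple front with $n$ right cusps, and place a basepoint at each of them. Its dg algebra is generated by the crossings, the right cusps $a_1,\ldots,a_n$, and the basepoint variables $t_1^{\pm1},\ldots,t_n^{\pm1}$. We denote by $g$ the number of crossings plus $n$. The algebra is $\ZZ/2$-graded: the $t_i$ are even, the $a_i$ are odd, and a crossing is even if and only if its two strands point in the same horizontal direction.

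The differential is described in \cite[Section 2]{Ng}. We use its standard matrix form, cf.~\cite{Si1,NRSSZ}. Let $P_p(z)$ be the identity matrix with the block in rows and columns $p,p+1$ replaced by
\[
\begin{pmatrix}z&1\\1&0\end{pmatrix}.
\]
To a generic vertical line we associate a strictly upper triangular matrix $D$, whose entry $D_{pq}$ counts the half-disks that start at a left cusp and end on the line between the strands $p$ and $q$. It is computed from left to right, starting with the empty matrix:

\begin{enumerate}[label=(R\arabic*)]
\item At a left cusp creating the strands $p,p+1$, insert two rows and two columns, which vanish except for $D_{p,p+1}=1$.
\item At a crossing $z$ of the strands $p,p+1$, we have $\dd z=D_{p,p+1}$. Set this entry to zero, and then replace $D$ by $P_p(z)^{-1}DP_p(z)$.
\item At the right cusps, $\dd a_i=t_i^{\pm1}+D_{2i-1,2i}$, with the exponent given by the orientation.
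\end{enumerate}

\begin{definition}\label{def:rank}
The \emph{augmentation scheme} $\FX(F)\subseteq\Aff^g\times\Gm^n$ is the zero scheme of the differentials of all the generators, with the generators regarded as commuting variables. The \emph{rank} of an $\FF_2$-point $x$ is
\[
\rk(x):=2\dim T_x\FX(F)-g-2n+2,
\]
where $T_x$ is the Zariski tangent space. A point is \emph{even} if all odd generators vanish at it. We denote by $\SR(F)$ the set of ranks of all $\FF_2$-points, and by $\SR_2(F)$ the set of ranks of the even ones.\hfill$\Box$
\end{definition}

Thus a point of $\FX(F)$ consists of values for the crossings such that the entries in (R2) vanish and the entries $D_{2i-1,2i}$ in (R3) are invertible, together with arbitrary values for the $a_i$. On $\FX(F)$, rule (R2) is just conjugation, and so $D^2=0$ on every vertical line.

\begin{lemma}\label{lem:rank}
The following hold, and so do the analogous statements for $\SR_2$ and $\ZZ/2$-graded augmentations.
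\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $\SR(F)$ is a Legendrian isotopy invariant. So is the scheme $\FX(F)$, up to multiplication by affine spaces and tori.
\item For a split union, $\SR(F\sqcup F')=\{r+r'-2: r\in\SR(F),\ r'\in\SR(F')\}$.
\item If $F$ is the front of a knot $\La$, then $\SR(F)$ is the set of all $\dim\LCH^\eps(\La)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be the number of components, and let $\FY(F)$ be the augmentation scheme defined with one basepoint per component. Sliding a basepoint induces an isomorphism of dg algebras, and replacing a basepoint by several consecutive ones replaces its variable by their product \cite[Section 2]{NR}. Hence $\FX(F)\cong\FY(F)\times\Gm^{n-\ell}$, and a point over $y\in\FY(F)$ has rank
\begin{equation}\label{eq:rankY}
2\dim T_y\FY(F)-g-2\ell+2.
\end{equation}
A Legendrian isotopy changes the dg algebra by graded isomorphisms and stabilizations \cite{Che,ENS,Ng}. A stabilization adjoins two generators $e,e'$ with $\dd e=e'$. It multiplies $\FY(F)$ by $\Aff^1$ and increases $g$ by two, so it preserves \eqref{eq:rankY}. This proves (i). Part (ii) holds because $\FX(F\sqcup F')=\FX(F)\times\FX(F')$ when $F$ is drawn above $F'$.

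For (iii), we first show that $t=t_1\cdots t_n$ is a square in the coordinate ring of $\FX(F)$; compare \cite{Lev} for points over a field. Call a tuple of row vectors $(v_i)$ \emph{adapted} to $D$ if $v_1,v_1D,v_2,v_2D,\ldots$ is a basis, and consider the determinant of this basis. If $(v_i')$ is another adapted tuple, then $v_i'=\sum_jA_{ij}v_j+\sum_jA'_{ij}v_jD$ and $v_i'D=\sum_jA_{ij}v_jD$. The two determinants therefore differ by $(\det A)^2$. On every vertical line there is an adapted tuple of determinant $1$: append the basis vector of the upper strand at each left cusp, and multiply by $P_p(z)$ at each crossing. On the last line, the basis vectors of the odd-numbered strands form an adapted tuple of determinant $\prod_iD_{2i-1,2i}=\prod_it_i^{\pm1}$. Thus this product is a square, and so is $t$.

Since the characteristic is two, $dt$ vanishes on every tangent space. Hence $\FY(F)$ and its subscheme $\{t=1\}=\Spec\SC(\La)$ have the same $\FF_2$-points and the same tangent spaces there. The Jacobian matrix of $\dd q_1,\ldots,\dd q_g$ at an augmentation $\eps$ is the matrix of the linearized differential $\dd^\eps$. Therefore
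\begin{equation}\label{eq:LCH}
\dim\LCH^\eps(\La)=g-2\rank\dd^\eps=2\dim T_\eps\Spec\SC(\La)-g,
\end{equation}
which is \eqref{eq:rankY} for $\ell=1$.
\end{proof}

From now on we write $\SR(\La)$, $\SR_2(\La)$ and $\FX(\La)$ for any oriented Legendrian link $\La$. When these sets are non-empty, we put $\mu(\La):=\max\SR(\La)$ and $\mu_2(\La):=\max\SR_2(\La)$.

\subsection{From links to knots}\label{ssec:join}

\begin{definition}\label{def:join}
Suppose that a front for an oriented Legendrian link $\La$ contains the left picture in Figure \ref{fig:join}, where the two middle strands lie on different components and point in the same direction. The link $\La^+$ obtained by inserting one crossing $c$ between these two strands is called a \emph{join} of $\La$.\hfill$\Box$
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,yscale=.85]
\draw (0,1) -- (1.9,1) .. controls (2.3,1) and (2.3,.6) .. (2.7,.6)
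 .. controls (2.3,.6) and (2.3,.2) .. (1.9,.2) -- (0,.2);
\draw (3,-.2) -- (1.1,-.2) .. controls (.7,-.2) and (.7,-.6) .. (.3,-.6)
 .. controls (.7,-.6) and (.7,-1) .. (1.1,-1) -- (3,-1);
\draw[->,thin] (3.8,0) -- (4.8,0);
\begin{scope}[xshift=5.6cm]
\draw (0,1) -- (1.9,1) .. controls (2.3,1) and (2.3,.6) .. (2.7,.6)
 .. controls (2.3,.6) and (2.3,.2) .. (1.9,.2)
 .. controls (1.5,.2) and (1.5,-.2) .. (1.1,-.2)
 .. controls (.7,-.2) and (.7,-.6) .. (.3,-.6)
 .. controls (.7,-.6) and (.7,-1) .. (1.1,-1) -- (3,-1);
\draw (0,.2) -- (1.1,.2) .. controls (1.5,.2) and (1.5,-.2) .. (1.9,-.2) -- (3,-.2);
\node at (1.5,.38) {$c$};
\end{scope}
\end{tikzpicture}
\caption{A link $\La$ (left) and its join $\La^+$ (right).}\label{fig:join}
\end{figure}

A join has one component fewer and the same total rotation number. The tangle on the right is one of the Legendrian half-twists appearing in twist knots \cite{ENV}, and removing $c$ is a pinch move \cite{EHK,CN}. In general, a pinch move only sees the open subset where $c$ is invertible. For a join, that subset is everything:

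\begin{lemma}\label{lem:join}
If $\La^+$ is a join of $\La$, there are simple fronts $F,F^+$ for $\La,\La^+$ with $\FX(F^+)\cong\FX(F)\times\Gm$. Moreover, $\SR(\La^+)=\SR(\La)+1$ and $\SR_2(\La^+)=\SR_2(\La)+1$.
\end{lemma}

\begin{proof}
Make both fronts simple in the same way, pulling each right cusp to the right along a thin finger, and keeping the other fingers away from the picture. Then $F^+$ is $F$ with the crossing $c$ inserted immediately after a left cusp. Let $p,\ldots,p+3$ be the four strands in the picture, and let $D$ be the matrix just after this left cusp. Its rows and columns $p+2$ and $p+3$ vanish, except for $D_{p+2,p+3}=1$. In particular $\dd c=0$.

First, $c$ is invertible on $\FX(F^+)$. Indeed, after the crossing $c$ the $(p,p+1)$-entry is $D_{p,p+1}\,c$. By (R2), the entry between two adjacent strands does not change when a third strand crosses both of them in succession. So $D_{p,p+1}\,c$ is the entry at the right cusp at the end of the finger, and it is invertible by (R3).

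Second, for invertible $c$ we can write $P_{p+1}(c)=Lb_0$, using
\[
\begin{pmatrix}c&1\\1&0\end{pmatrix}
=\begin{pmatrix}1&0\\c^{-1}&1\end{pmatrix}\begin{pmatrix}c&1\\0&c^{-1}\end{pmatrix}.
\]
Let $\mathbf e_i$ be the standard column vectors and $v$ the row $p+1$ of $D$. This row is supported in the columns beyond $p+3$, and $vD=0$ once the equations to the left of $c$ are imposed. Hence $u:=1+c^{-1}\mathbf e_{p+3}v$ is upper unitriangular. Since $D\mathbf e_{p+2}=0$ and $D\mathbf e_{p+3}=\mathbf e_{p+2}$,
\[
L^{-1}DL=D+c^{-1}\mathbf e_{p+2}v=u^{-1}Du.
\]
Just after $c$, the matrices of the two fronts are therefore related by
\begin{equation}\label{eq:gauge}
D^+=b^{-1}Db,\qquad b\in B,
\end{equation}
with $b=ub_0$. Note that \eqref{eq:gauge} implies that $D^+_{q,q+1}$ is a unit multiple of $D_{q,q+1}$ for all $q$.

Third, we propagate \eqref{eq:gauge} to the right. At a left cusp, extend $b$ by the identity. At a crossing of the strands $q,q+1$, the equations for $F$ and $F^+$ are equivalent. We relate its variables $z$ and $z^+$ in the two fronts by the invertible substitution
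\[
z=(b_{qq}\,z^++b_{q,q+1})\,b_{q+1,q+1}^{-1}.
\]
Then $P_q(z)^{-1}\,b\,P_q(z^+)$ lies in $B$, and \eqref{eq:gauge} holds after the crossing with this matrix in place of $b$. Finally, the invertibility conditions at the right cusps are equivalent as well. These substitutions give $\FX(F^+)\cong\FX(F)\times\Gm$, where $c$ is the coordinate on $\Gm$.

The substitutions preserve parity: $c$ is even, and at each step $b_{ij}$ is even or odd according to whether the strands $i,j$ point in the same or in opposite directions. Since $g$ and the dimensions of the tangent spaces increase by one, while $n$ is unchanged, each rank increases by one.
\end{proof}

The next lemma says that joins can be chosen compatibly with a smooth isotopy.

\begin{lemma}\label{lem:bands}
Let $\La_0,\ldots,\La_M$ be Legendrian links with at least two components which are smoothly isotopic as oriented links. Then they admit joins $\La_0^+,\ldots,\La_M^+$ which are smoothly isotopic as oriented links.
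\end{lemma}

\begin{proof}
In the common smooth link, fix an embedded arc $\gamma$ which connects two different components and meets the link only at its ends. The bands with core $\gamma$ that are compatible with the orientation form a family $\mathsf b(m)$, $m\in\ZZ$, in which $\mathsf b(m-1)$ is obtained from $\mathsf b(m)$ by adding a left-handed full twist.

Transport $\gamma$ to $\La_j$ by an ambient isotopy, and isotope it to a Legendrian arc $\gamma_j$ which is not tangent to $\La_j$ at its ends. After a contact isotopy, $\gamma_j$ is a short horizontal segment from a right cusp of $\La_j$ to a left cusp. This is the standard model for Legendrian ambient surgery along an arc, see \cite{DR}. Sliding the right cusp above the left one gives the left picture in Figure \ref{fig:join}. Inserting $c$ is then a band sum with core $\gamma_j$, and the twisting of this band relative to the contact framing of $\gamma_j$ is a constant of the local model.

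At an endpoint, $\gamma_j$ can leave $\La_j$ on either side within the contact plane. The two choices give smoothly isotopic arcs, as they differ by rotating the end of the arc around $\La_j$, and they give opposite orientations of the corresponding cusp in the model. We choose the side so that the two middle strands point in the same direction. The result is a join, and it is the band sum along $\mathsf b(m_j)$ for some $m_j\in\ZZ$.

Stabilizing $\gamma_j$ in its interior preserves its ends and its smooth isotopy class, and adds a left-handed full twist to its contact framing. Thus, for every $m\leq m_j$, the band sum along $\mathsf b(m)$ is realized by a join of $\La_j$. It suffices to take $m=\min_jm_j$.
\end{proof}

\begin{corollary}\label{cor:knots}
Let $\La_0,\ldots,\La_M$ be smoothly isotopic oriented Legendrian links with $\ell$ components, total rotation number zero and $\SR(\La_j)\neq\emptyset$. Then there are smoothly isotopic oriented Legendrian knots $K_0,\ldots,K_M$, with maximal Thurston--Bennequin number and rotation number zero, such that
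\[
\SR(K_j)=\SR(\La_j)+\ell-1,\qquad\SR_2(K_j)=\SR_2(\La_j)+\ell-1.
\]
In addition, $\FX(K_j)$ and $\FX(\La_j)$ agree up to multiplication by affine spaces and tori.
\end{corollary}

\begin{proof}
Apply Lemmas \ref{lem:bands} and \ref{lem:join} a total of $\ell-1$ times, using Lemma \ref{lem:rank}(i) to change fronts. Each $K_j$ has an augmentation, and hence a normal ruling \cite{FI,Sa}. By \cite{Ru}, the Kauffman bound on $tb(K_j)$ is then an equality, so $tb(K_j)$ is maximal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of main result}\label{sec:proof}

We will define links $\La(\bk,\nu)$ depending on a quadruple $\bk=(k_1,k_2,k_3,k_4)$ of positive integers and on $\nu\in\{1,2\}$. If $K$ is a knot obtained by joining the $\ell$ components of $\La(\bk,1)$, the argument rests on the equalities
\begin{equation}\label{eq:chain}
\mu(K)-\ell+1\stackrel{(a)}{=}\mu(\La(\bk,1))\stackrel{(b)}{=}\rho(\bk,1)-2\min J.
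\end{equation}
Their ingredients are as follows.
\begin{enumerate}[label=(\alph*)]
\item The first equality is Corollary \ref{cor:knots}. The smooth type of $\La(\bk,1)$, and thus that of a suitable $K$, does not depend on the order of the $k_i$.
\item The second is Theorem \ref{thm:model}. Here $\rho$ is symmetric in the $k_i$, and $J$ is the Jacobian rank of an explicit system of quadratic matrix equations, minimized over all augmentations.
\end{enumerate}
Theorem \ref{thm:estimate} then shows that $\min J$ does depend on the order of the $k_i$.

\subsection{Augmentations as periodic complexes}\label{ssec:model}

The $(-1)$-closure of a positive braid word $\beta$ on $N$ strands has the simple front in Figure \ref{fig:closure}. It consists of $N$ vertical translates of the standard front of the unknot, with $\beta$ inserted in the upper strands. Write $i^+$ and $i^-$ for the upper and lower strands of the $i$th translate. To the left of $\beta$, the strand $i^-$ descends across $j^+$ for each $i<j$, at a crossing $x_{ij}$. To the right of $\beta$, the strand $j^+$ descends across $i^-$ for each $i<j$, at a crossing $y_{ji}$.

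\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,xscale=1.3,yscale=.6]
\foreach \y in {-.8,0,.8}{\foreach \s in {-1.2,1.2}{
\draw (0,\y) .. controls (1,\y) and (1,{\y+\s}) .. (2,{\y+\s}) -- (4,{\y+\s})
 .. controls (5,{\y+\s}) and (5,\y) .. (6,\y);}}
\draw[fill=white] (2.4,.1) rectangle (3.6,2.3);
\node at (3,1.2) {$\beta$};
\end{tikzpicture}
\caption{The $(-1)$-closure of $\beta$, drawn for $N=3$.}\label{fig:closure}
\end{figure}

\begin{definition}\label{def:links}
Divide $N=k_1+k_2+k_3+k_4$ strands into four consecutive blocks of sizes $k_1,\ldots,k_4$. The link $\La(\bk,\nu)$ is the $(-1)$-closure of the braid which performs $\nu$ positive half twists within each block. It is oriented by choosing a sign for each block, which records the direction of its upper strands.\hfill$\Box$
\end{definition}

Every component has rotation number zero. As a smooth link, $\La(\bk,\nu)$ is a satellite of the unknot, whose pattern lies in four parallel solid tori, one for each block. These solid tori can be permuted by an isotopy, which amounts to conjugating the braid. Hence \emph{permuting the blocks, together with their signs, does not change the oriented smooth type of $\La(\bk,\nu)$}.

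\begin{definition}\label{def:E}
Let $V=\bigoplus_{i\in\ZZ/4}V_i$ with $V_i=\FF_2^{k_i}$, and let $\End^p$ be the space of endomorphisms of degree $p$. An element $x\in\End^p$ has components $x_i:V_i\to V_{i+p}$. We define the scheme
\[
\FE(\bk):=\{(d,f)\in\End^1\times\End^2:\ d^2=0,\ df+fd=0\}.
\]
We denote by $J(d,f)$ the rank of the Jacobian of these equations at $(d,f)$. For $h\in\End^3$, we set
\[
W:=dh+hd+f^2,\qquad\text{i.e.}\qquad W_i=d_ih_{i+1}+h_id_{i-1}+f_if_{i+2}.
\]
Finally, let $\kappa:=\sum_i\binom{k_i}{2}$ and $\sigma:=\sum_{i\neq j}k_ik_j$, so that $N^2=\sigma+2\kappa+N$.\hfill$\Box$
\end{definition}

\begin{theorem}\label{thm:model}
The augmentation scheme of the above front for $\La(\bk,\nu)$ is isomorphic to an open subscheme of $\FE(\bk)\times\End^3\times\Aff^{N+\nu\kappa}$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\nu=1$, it is defined by the conditions $1+W_i\in Bw_0B$, $i\in\ZZ/4$.
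\item For $\nu=2$, it contains all the points $(d,f,h,0)$ with $W=0$.
\item A point over $(d,f)$ has rank $\rho(\bk,\nu)-2J(d,f)$, where $\rho(\bk,\nu):=\sigma-N+(\nu-2)\kappa+2$.
\item A point $(d,f,h,0)$ is even if each non-zero component of $d,f,h$ connects two blocks with opposite signs.
\end{enumerate}
\end{theorem}

The triple $(d,f,h)$ is a representation, with dimension vector $\bk$, of the dg algebra of four parallel unknots. That algebra was computed by K.~Mishachev \cite{Mi}, who used it to obstruct non-cyclic permutations of the components. For $\bk=(1,1,1,1)$ its equations are those of the Brauer loop scheme of Knutson and Zinn-Justin \cite{KZ}. The correspondence between representations and augmentations of satellites is due to \cite{NR,LR,MR}. Since we need the scheme structure, we give a direct proof.

\begin{proof}
We apply (R1)--(R3) to the three parts of the front. In the first and third parts we index the rows and columns of $D$ by the strands $1^+,\ldots,N^+,1^-,\ldots,N^-$, rather than by their heights. Rule (R2) then reads as follows: when a strand $\alpha$ descends across a strand $\alpha'$ at a crossing $z$, we impose $D_{\alpha\alpha'}=0$ and conjugate $D$ by the elementary matrix $1+zE_{\alpha\alpha'}$.

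\smallskip
\noindent\emph{The left part.} Let $X=(x_{ij})$, a strictly upper triangular matrix. The elementary matrices commute, and conjugating the initial matrix by their product gives
\[
\begin{pmatrix}1&0\\X&1\end{pmatrix}\begin{pmatrix}0&1\\0&0\end{pmatrix}\begin{pmatrix}1&0\\X&1\end{pmatrix}
=\begin{pmatrix}X&1\\X^2&X\end{pmatrix}.
\]
The entry $(X^2)_{ij}$ only involves crossings to the left of $x_{ij}$, so it is the equation imposed at $x_{ij}$. The equations of this part are thus $X^2=0$.

\smallskip
\noindent\emph{The braid.} Let $P$ be the product of the matrices $P_p(z)$ along the braid. It is block diagonal, with blocks $P^{(1)},\ldots,P^{(4)}$. By the usual parametrization of a Bruhat cell by a reduced word, the product along a half twist is $Uw_0$, where $U$ is upper unitriangular and the crossing variables are coordinates on the unitriangular group.

If the equations of the braid hold, then $D$ remains strictly upper triangular. After the first half twist of the $i$th block, the diagonal block $X_{ii}$ of $X$ has become $w_0U^{-1}X_{ii}Uw_0$, which is strictly lower triangular. Hence $X_{ii}=0$. Conversely, if the four diagonal blocks of $X$ vanish, then all the equations of the braid hold. After the braid, we have
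\[
D=\begin{pmatrix}P^{-1}XP&P^{-1}\\0&X\end{pmatrix}.
\]

\noindent\emph{The right part.} Let $Y=(y_{ji})$, a strictly lower triangular matrix. Conjugating by $\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$ turns the upper right block of $D$ into
\[
Q:=P^{-1}+P^{-1}XPY+YX.
\]
For $j>i$, the entry $Q_{ji}$ only involves the $y_{li}$ with $l>j$ and the $y_{jl}$ with $l<i$. These lie to the left of $y_{ji}$, so $Q_{ji}$ is the equation imposed at $y_{ji}$. Together with (R3), the conditions of this part say exactly that $Q\in B$.

\smallskip
The $\kappa$ variables in the diagonal blocks of $Y$ only affect the blocks of $Q$ above the diagonal, so they are unconstrained. Let $Z$ be the strictly block lower triangular part of $PY$, which we use as coordinates in place of the other entries of $Y$. On and below the block diagonal, $PQ$ agrees with $1+XZ+ZX$. Name the blocks as follows:
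\[
X+Z=\begin{pmatrix}
0&d_1&f_1&h_1\\
h_2&0&d_2&f_2\\
f_3&h_3&0&d_3\\
d_4&f_4&h_4&0
\end{pmatrix}.
\]
The non-trivial blocks of $X^2$ are $d_1d_2$, $d_2d_3$ and $d_1f_2+f_1d_3$. Those of $XZ+ZX$ below the diagonal are
\[
d_3d_4,\qquad d_4d_1,\qquad d_2f_3+f_2d_4,\qquad d_3f_4+f_3d_1,\qquad d_4f_1+f_4d_2.
\]
These eight blocks are the equations of $\FE(\bk)$. The diagonal blocks of $XZ+ZX$ are the $W_i$, so the remaining conditions are $1+W_i\in P^{(i)}B$.

For $\nu=1$, this says that $1+W_i$ lies in the open cell $Bw_0B$, and it determines the braid variables as regular functions on that cell. For $\nu=2$, write $P^{(i)}=Uw_0U'w_0$. The condition says that $w_0U^{-1}(1+W_i)$ lies in the open cell, and it determines $U'$. Equivalently, $U^{-1}(1+W_i)$ has an $LU$-decomposition, as in \cite[Section 2.2]{CS}. This holds when $W_i=0$ and $U=1$.

The coordinates on $\Aff^{N+\nu\kappa}$ are the right cusps, the diagonal blocks of $Y$ and, if $\nu=2$, the crossings of the first half twists. This proves the first assertion, (i) and (ii). The triple $(d,f,h)$ has $\sigma$ entries, so the tangent space has dimension $\sigma-J+N+\nu\kappa$. Since $g=N^2+\nu\kappa$ and $n=N$, we obtain (iii). Finally, the braid variables are even, and $x_{ij},y_{ji}$ are even exactly when the translates $i,j$ are oppositely oriented. This gives (iv).
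\end{proof}

\subsection{The Jacobian rank and the order of the blocks}\label{ssec:jacobian}

Let $(d,f)$ be a point of $\FE(\bk)$ over a field. Then $(V,d)$ is a $4$-periodic complex, and $f$ induces a map $\bar f$ of degree two on its homology $H=\bigoplus_iH_i$. We set
\[
r_i:=\rank d_i,\qquad \eta_i:=\dim H_i=k_i-r_{i-1}-r_i,\qquad s_i:=\rank\bar f_i.
\]

\begin{lemma}\label{lem:jacobian}
The following inequalities hold, as do their cyclic shifts:
\begin{align}
\tfrac12J(d,f)&\geq r_1(k_3+k_4)+\eta_1(r_2+r_3+s_2)+\eta_2(r_3+r_4+s_3)-s_2s_3,\label{eq:J}\\
\rank W_1&\leq r_4+r_1+\min(s_1,s_3).\label{eq:W}
\end{align}
\end{lemma}

\begin{proof}
Write $\ad_x(y)=xy+yx$. Then $(\End^*,\ad_d)$ is a complex with homology $\End^*(H)$, and $\ad_f$ is a chain map which induces $\ad_{\bar f}$. The Jacobian is the map
\[
\End^1\oplus\End^2\longrightarrow\End^2\oplus\End^3,\qquad (x,y)\longmapsto(\ad_dx,\ \ad_fx+\ad_dy).
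\]
It is block triangular, and therefore
\begin{equation}\label{eq:three}
J=\rank(\ad_d|_{\End^1})+\rank(\ad_d|_{\End^2})+\rank(\ad_{\bar f}|_{\End^1(H)}).
\end{equation}
The first two maps are transposes of each other under the trace pairing, so their ranks are equal.

To compute this rank, decompose $(V,d)$ into $\eta_i$ copies of the one-dimensional complex $S_i$ in degree $i$, and $r_i$ copies of the acyclic two-dimensional complex $A_i$ in degrees $i,i+1$. The complex $\End^*$ decomposes accordingly. The differential leaving degree $1$ has rank one on
\[
\Hom(S_{i+3},A_i),\quad\Hom(A_i,S_{i+2}),\quad\Hom(A_i,A_{i+1}),\quad\Hom(A_i,A_{i+2}),
\]
and it vanishes on all the other summands. Hence
\begin{align*}
\rank(\ad_d|_{\End^1})&=\sum_ir_i(\eta_{i+2}+\eta_{i+3}+r_{i+1}+r_{i+2})\\
&\geq r_1(k_3+k_4)+\eta_1(r_2+r_3)+\eta_2(r_3+r_4),
\end{align*}
where the second line collects the monomials containing $r_1$, $\eta_1$ or $\eta_2$.

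The last map in \eqref{eq:three} has components $(\ad_{\bar f}x)_i=x_i\bar f_{i+1}+\bar f_ix_{i+2}$. It is the direct sum of a part with odd indices and a part with even indices. Setting $x_3=0$ in the odd part gives $x_1\mapsto(x_1\bar f_2,\bar f_3x_1)$, whose kernel in $\Hom(H_1,H_2)$ has dimension $(\eta_1-s_3)(\eta_2-s_2)$. The even part has the component $x_2\bar f_3+\bar f_2x_4$. Its image consists of the maps in $\Hom(H_2,H_1)$ which send $\ker\bar f_2$ into $\im\bar f_3$, and has codimension $(\eta_1-s_3)(\eta_2-s_2)$. So each part has rank at least $\eta_1s_2+\eta_2s_3-s_2s_3$, and \eqref{eq:J} follows.

For \eqref{eq:W}, note that $W$ is a chain map which induces $\bar f^2$ on $H$. The cycles in $V_1$ have codimension $r_1$ and the boundaries have dimension $r_4$. Thus $\rank W_1\leq r_1+r_4+\rank(\bar f_1\bar f_3)$.
\end{proof}

For $m\in\mathbb N$, consider the two oriented links
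\begin{align*}
\La_{\mathrm{alt}}&:=\La((4m,4,4m,4),1),&&\text{with signs }(+,+,-,-),\\
\La_{\mathrm{adj}}&:=\La((4m,4m,4,4),1),&&\text{with signs }(+,-,+,-).
\end{align*}
They differ by exchanging the second and third blocks, so they are smoothly isotopic.

\begin{theorem}\label{thm:estimate}
The augmentation schemes of these links satisfy the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\La_{\mathrm{alt}}$, there is an even $\FF_2$-point with $J=44m$.
\item For $\La_{\mathrm{adj}}$, there is an even $\FF_2$-point, and every $\FF_2$-point has $J\geq48m-128$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\omega=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, so that $\omega^2+\omega+1=0$, and consider the $4\times4$ matrices
\[
\varphi:=\begin{pmatrix}0&0\\\omega&\omega\end{pmatrix},\qquad
1+\varphi^2=\begin{pmatrix}1&0&0&0\\0&1&0&0\\1&1&0&1\\1&0&1&1\end{pmatrix}.
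\]
The four lower left minors of $1+\varphi^2$ equal $1$, so $1+\varphi^2\in Bw_0B$. Let $\Phi$ be the $4m\times4m$ matrix which acts as $\varphi$ on each of the sets of coordinates
\[
\{2j-1,\ 2j,\ 4m-2j+1,\ 4m-2j+2\},\qquad j=1,\ldots,m.
\]
Each of these sets is preserved by $w_0$, which reverses its order. Hence $1+\Phi^2\in Bw_0B$ as well. By Theorem \ref{thm:model}, we obtain an even point by setting
\[
d=h=0,\qquad f_1=f_3=\Phi,\qquad f_2=f_4=\varphi.
\]

At this point, $J$ is the rank of $\ad_f$ on $\End^1$. Its part with odd indices is
\[
(x_1,x_3)\longmapsto(x_1\varphi+\Phi x_3,\ x_3\varphi+\Phi x_1).
\]
Over $\FF_4$, the matrix $\varphi$ is diagonalizable, with eigenvalues $0,0,\zeta,\zeta^2$ for a primitive cube root of unity $\zeta$. In eigenbases, the above map is a direct sum of matrices $\left(\begin{smallmatrix}\lambda'&\lambda\\\lambda&\lambda'\end{smallmatrix}\right)$, with $m$ copies for each of the $16$ ordered pairs $(\lambda,\lambda')$ from this list. Ten pairs have $\lambda\neq\lambda'$ and contribute rank two. Two pairs have $\lambda=\lambda'\neq0$ and contribute rank one. The other four contribute zero. The rank is thus $22m$. The same computation applies to the part with even indices, so $J=44m$.

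\smallskip
(ii) An even point is given by $d_1=1$, $d_3=1$, $h_2=1+w_0$ and $h_4=1+w_0$, with all other components zero, since then $1+W_i=w_0$ for all $i$.

Now consider any point. Since $1+W_i\in Bw_0B$, its lower left square block of size $k_i/2$ is invertible. This is also a block of $W_i$, so $\rank W_i\geq k_i/2$. Since $k_3=k_4=4$, the numbers $r_2,r_3,r_4$ and all the $s_i$ are at most $4$. Applying \eqref{eq:W} to $W_1$, $W_3$ and $W_4$ gives
\[
r_1\geq2m-8,\qquad r_2+r_3+s_3\geq2,\qquad r_3+r_4+s_2\geq2.
\]
In particular, the coefficients of $\eta_1$ and $\eta_2$ in \eqref{eq:J} add up to at least $4$. We also have $\min(\eta_1,\eta_2)\geq4m-r_1-4$. Therefore
\[
\tfrac12J\geq8r_1+4\min(\eta_1,\eta_2)-16\geq16m+4r_1-32\geq24m-64.\qedhere
\]
\end{proof}

\subsection{Proof of Main Theorem}

The constant $\rho$ is the same for $\La_{\mathrm{alt}}$ and $\La_{\mathrm{adj}}$. By Theorems \ref{thm:model} and \ref{thm:estimate},
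\[
\mu(\La_{\mathrm{alt}})\geq\mu_2(\La_{\mathrm{alt}})\geq\rho-88m,\qquad
\mu_2(\La_{\mathrm{adj}})\leq\mu(\La_{\mathrm{adj}})\leq\rho-96m+256.
\]
Choose $m$ with $8m-256\geq M$. Let $\La_j$ be the split union of $j$ copies of $\La_{\mathrm{alt}}$ and $M-j$ copies of $\La_{\mathrm{adj}}$. The links $\La_0,\ldots,\La_M$ are smoothly isotopic as oriented links, have rotation number zero, and have even points. By Lemma \ref{lem:rank}(ii),
\[
\mu(\La_j)-\mu(\La_{j-1})=\mu(\La_{\mathrm{alt}})-\mu(\La_{\mathrm{adj}})\geq M,
\]
and likewise for $\mu_2$. Corollary \ref{cor:knots} produces smoothly isotopic max-tb knots $K_0,\ldots,K_M$, with rotation number zero and with the same differences. By Lemma \ref{lem:rank}(iii), $\mu(K_j)$ and $\mu_2(K_j)$ are the maximal ranks of linearized contact homology in the statement.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor:ng}}

Let $K,K'$ be two of the knots $K_j$, given by fronts with $g,g'$ generators and $A,A'$ augmentations. Suppose that $\Spec\SC(K)\times\Aff^p\cong\Spec\SC(K')\times\Aff^{p'}$. Counting $\FF_2$-points gives $2^pA=2^{p'}A'$.

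By \cite{NS}, the number $2^{-g/2}A$ is determined by the ungraded ruling polynomial. By \cite{Ru}, that polynomial is determined by $tb$ and the Kauffman polynomial. Thus $2^{-g/2}A=2^{-g'/2}A'\neq0$, and we conclude that $g+2p=g'+2p'$. By \eqref{eq:LCH}, the largest dimension of a tangent space at an $\FF_2$-point of $\Spec\SC(K)\times\Aff^p$ is $\frac12(\mu(K)+g+2p)$, and similarly for $K'$. Hence $\mu(K)=\mu(K')$, and so $K=K'$.\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sample computations with full twists}\label{sec:samples}

The estimates in Theorem \ref{thm:estimate} require many strands. For $\nu=2$, the augmentation scheme contains the vertex of the cone $\FE(\bk)$, and this leads to much smaller counterexamples. We present two. In both, all the blocks have the same sign.

\subsection{A missing rank}

\begin{proposition}\label{prop:93}
Let $K,K'$ be smoothly isotopic max-tb knots obtained from $\La((2,2,4,4),2)$ and $\La((2,4,2,4),2)$ by Corollary \ref{cor:knots}. Then $\mu(K)=\mu(K')=105$. The knot $K$ has a linearized contact homology of rank $93$, and $K'$ does not.
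\end{proposition}

\begin{proof}
Both links have $N=12$ components and $\sigma=104$. By Theorem \ref{thm:model} and Corollary \ref{cor:knots}, the ranks for the knots are the numbers $105-2J$. The origin has $J=0$, so $\mu=105$ in both cases. It remains to decide whether $J=6$ occurs.

For $\bk=(2,2,4,4)$, take $f_2$ and $f_3$ of rank one, and all other components of $d,f,h$ equal to zero. Then $W=0$, so this defines an augmentation. The Jacobian is the direct sum of $x_1\mapsto(x_1f_2,f_3x_1)$ and $(x_2,x_4)\mapsto x_2f_3+f_2x_4$. Each has rank $3$, as in the proof of Lemma \ref{lem:jacobian}, so $J=6$.

For $\bk=(2,4,2,4)$, we use \eqref{eq:J} and its cyclic shifts, noting that $\eta_1s_2\geq s_2s_3$. If $d\neq0$, then $J\geq12$. If $d=0$ and one of $f_1,f_3$ is non-zero, then $J\geq8$. If $d=f_1=f_3=0$, the Jacobian is $x\mapsto(x_1f_2,f_2x_4,x_3f_4,f_4x_2)$, of rank $4(s_2+s_4)$. In no case is $J=6$.
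\end{proof}

\subsection{Reduced augmentation varieties}

For a knot $K$, let $\mathcal V(K)$ be the reduced variety over $\overline{\FF}_2$ underlying the augmentation scheme with one basepoint, whose variable $t$ is not specialized. This is the ungraded augmentation variety of \cite{HR}.

\begin{proposition}\label{prop:reduced}
Let $K,K'$ be smoothly isotopic max-tb knots obtained from $\La((2,1,2,1),2)$ and $\La((2,2,1,1),2)$ by Corollary \ref{cor:knots}. Then $\mathcal V(K)$ has a smooth irreducible component of maximal dimension, and $\mathcal V(K')$ does not. In particular, these varieties do not become isomorphic after multiplication by affine spaces.
\end{proposition}

\begin{proof}
We work over $\overline{\FF}_2$ with reduced structures. The property in the statement is unchanged under multiplication by affine spaces and tori. By Corollary \ref{cor:knots} and Theorem \ref{thm:model}(ii), we may thus test it on an open subset, containing the origin, of the product of $\FE(\bk)$ with an affine space. Each irreducible component of $\FE(\bk)$ is a cone, and a cone is smooth at the origin if and only if it is linear. So we must decide whether $\FE(\bk)$ has a linear component of maximal dimension.

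Stratify $\FE(\bk)$ by $r=(r_1,r_2,r_3,r_4)$. The differentials $d$ with given ranks form one orbit of $\prod_i\mathrm{GL}(V_i)$, of dimension $\rank(\ad_d|_{\End^0})$. The stratum is a vector bundle over this orbit, with fiber $\ker(\ad_d|_{\End^2})$. It is therefore irreducible, of dimension $\dim\End^1+\,e(r)$, where
\[
e(r):=\dim\End^2(H)-\dim\End^1(H)=2\eta_1\eta_3+2\eta_2\eta_4-(\eta_1+\eta_3)(\eta_2+\eta_4).
\]
The values of $e(r)$ are as follows.
\begin{center}
\begin{tabular}{lcccc}
\toprule
$r_1+r_2+r_3+r_4$&$0$&$1$&$2$&$3$\\
\midrule
$\bk=(2,1,2,1)$&$2$&$1$&$2$ or $0$&none\\
$\bk=(2,2,1,1)$&$-1$&$0$, $-2$ or $-4$&$-1$&$0$\\
\bottomrule
\end{tabular}
\end{center}

For $\bk=(2,1,2,1)$, the linear subspace $\{d=0\}$ is a component of maximal dimension. For $\bk=(2,2,1,1)$, the components of maximal dimension are the closures of the strata
\[
r=(1,0,0,0),\qquad r=(1,1,0,1),\qquad r=(2,0,1,0).
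\]
The first two project onto the quadric $\{\det d_1=0\}$ of singular $2\times2$ matrices, so they are not linear. On the third, $d_2=d_4=0$, the components $d_1,d_3$ are arbitrary isomorphisms, and $f_1,f_3$ are arbitrary, while $f_2=d_1^{-1}f_1d_3$ and $f_4=d_3^{-1}f_3d_1$. This is the graph of a non-linear map, so its closure is not linear either.
\end{proof}

\end{document}
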